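\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.3in]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prob}[Thm]{Problem}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Equiangular lines and Two-distance sets]{Equiangular lines in Lorentzian space, Two-distance sets and Quasi-symmetric designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blokhuis proved that a two-distance set in $\R^d$ has at most $(d+1)(d+2)/2$ points. We show that this bound is attained only by three equally spaced points on a line and by Lison\v{e}k's $45$ points in $\R^8$. For $d\geq 2$ and $d\neq 8$, we also show that a two-distance set with one point fewer is a tight spherical $4$-design, and so exists precisely when Gerzon's bound for equiangular lines is attained in $\R^{d+1}$.

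These results rest on a classification of equality in the absolute bound for equiangular lines in Lorentzian space. A set of $d(d+1)/2$ equiangular lines spanning $\R^{d,1}$, where $d\geq 3$, exists if and only if $d\geq 8$, and it is then unique. The main step shows, with no further hypothesis, that such lines are the blocks of a quasi-symmetric design.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
A set of lines is \emph{equiangular} if its members are spanned by vectors $x$ with $(x,x)=\rho$ and $(x,x')=\pm1$ for $x\neq x'$, where $\rho>1$ is fixed. In $\R^d$ there are at most $d(d+1)/2$ such lines, by the absolute bound of Gerzon \cite{lemmens}. Equality occurs for $d=2,3,7$ and $23$. Infinitely many of the other candidate dimensions have been excluded on arithmetic grounds \cite{bmv,nebevenkov,xu}, but no classification is known. Gillespie \cite{gillespie} obtained one under the assumption that the lines contain an \emph{incoherent} set of size $d$, that is, $d$ lines spanned by vectors with pairwise positive inner products. Such a set supplies coordinates in which the other lines become the blocks of a quasi-symmetric design, and the problem reduces to a Diophantine equation.

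In this paper we treat two closely related absolute bounds, both due to Blokhuis. For these we prove that coordinates of this kind are forced to exist, so that the extremal sets can be classified without any assumption.

The first bound concerns the Lorentzian space $\R^{d,1}$. Blokhuis \cite{blokhuisthesis} showed that it also contains at most $d(d+1)/2$ equiangular lines, and that this number is reached in an infinite series of dimensions. Our first result determines the case of equality.

\begin{Thm}\label{thm:main}
Let $\Omega$ be a set of $d(d+1)/2$ equiangular lines in $\R^{d,1}$, where $d\geq 3$. Then either
\begin{itemize}
\item[i)] $\Omega$ lies in a Euclidean hyperplane, where it attains Gerzon's bound; or
\item[ii)] $d\geq 8$ and $\Omega$ is isometric to the set of lines spanned by $\Omega_{d+1}$ in Example \ref{ex:pairs}.
\end{itemize}
\end{Thm}

The second bound concerns \emph{two-distance sets}, which are sets whose distinct points determine exactly two distances. Larman, Rogers and Seidel \cite{lrs} showed that a two-distance set $X$ in $\R^d$ has at most $(d+1)(d+4)/2$ points, and Blokhuis \cite{blokhuis} improved this to
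\begin{equation}\label{eq:blokhuis}
|X|\leq \frac{(d+1)(d+2)}{2}.
\end{equation}
Lison\v{e}k \cite{lisonek} found the maximum size for $d\leq 8$, and discovered a set of $45$ points in $\R^8$ attaining \eqref{eq:blokhuis}. It has been an open question whether the bound is attained in any higher dimension. Sets resembling Lison\v{e}k's have been studied under structural hypotheses. Nozaki and Shinohara \cite{nozakishinohara} considered those containing a regular simplex, and Bannai, Bannai, Lee, Xiang and Yu \cite{bblxy} characterised Lison\v{e}k's set among embeddings of coherent configurations of type $(2,2;3)$. We answer the question in full.

\begin{Thm}\label{thm:main2}
Let $X$ be a two-distance set of $(d+1)(d+2)/2$ points in $\R^d$. Then either $d=1$ and $X$ consists of three equally spaced points, or $d=8$ and $X$ is similar to Lison\v{e}k's set.
\end{Thm}

The method reaches one step below \eqref{eq:blokhuis}, where it meets Gerzon's bound again.

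\begin{Thm}\label{thm:main3}
Let $X$ be a two-distance set of $d(d+3)/2$ points in $\R^d$, where $d\geq 2$. Then either $X$ lies on a sphere and is a tight spherical $4$-design, or $d=8$.
\end{Thm}

A tight spherical $4$-design exists in $\Sph^{d-1}$ if and only if Gerzon's bound is attained in $\R^{d+1}$ (see \cite{bmv,dgs}). Theorems \ref{thm:main2} and \ref{thm:main3} therefore give the following.

\begin{Cor}\label{cor:main}
Let $d\geq 2$ and $d\neq 8$. Then a two-distance set in $\R^d$ has at most $d(d+3)/2$ points, and this number is reached if and only if there exist $(d+1)(d+2)/2$ equiangular lines in $\R^{d+1}$. In particular, a largest two-distance set in $\R^{22}$ has $275$ points.
\end{Cor}

Theorem \ref{thm:main} also applies to the other spaces of constant curvature. The bound \eqref{eq:blokhuis} holds in hyperbolic space \cite{blokhuisthesis}. On the sphere $\Sph^{d-1}$, Musin \cite{musin} proved the bound $d(d+1)/2$ for two-distance sets whose two inner products have non-negative sum.

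\begin{Thm}\label{thm:main4}
\begin{itemize}
\item[i)] For $d\geq 2$, a two-distance set in $d$-dimensional hyperbolic space has at most $d(d+3)/2$ points.
\item[ii)] Let $X$ be a two-distance set of $d(d+1)/2$ points in $\Sph^{d-1}$, where $d\geq 3$, whose two inner products have positive sum. Then $d\geq 8$, and $X$ is similar either to the set of edge midpoints of a regular simplex or, when $d=8$, to the set in Example \ref{ex:36}.
\end{itemize}
\end{Thm}

We do not settle Gerzon's problem in Euclidean space. It remains in the statements above as case i) of Theorem \ref{thm:main} and as the spherical case of Theorem \ref{thm:main3}.

The proofs study a quartic form $F$, the difference between the fourth moment of the lines and a multiple of $(v,v)^2$. Every second derivative of $F$ is constant on the vectors spanning the lines, so when there are many lines these derivatives span a space of small dimension. We deduce that $F$ is a linear combination of fourth powers of linear functions taking only the values $\pm 1$ on those vectors. These functions are the required coordinates. The algebra behind this step has classical origins: it is a variant of Cartan's theorem on flat bilinear forms \cite{cartan,moore}, combined with the principle that the Gauss equations imply the Codazzi equations \cite{allendoerfer}. The use of commuting operators to find sums of powers is familiar from tensor decomposition \cite{bcmt}. The proof of Theorem \ref{thm:main} ends by applying the classification of tight $4$-designs.

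Section \ref{sec:prelims} collects background material and Section \ref{sec:examples} describes the examples. In Section \ref{sec:quartic} we introduce $F$ and prove the decomposition theorem, and in Section \ref{sec:gram} we compute the inner products of the resulting vectors. Theorem \ref{thm:main} is proved in Section \ref{sec:pf1}, Theorems \ref{thm:main2} and \ref{thm:main4} in Section \ref{sec:pf2}, and Theorem \ref{thm:main3} in Section \ref{sec:pf3}. We close with two problems.

\section{Preliminaries}\label{sec:prelims}

\subsection{$t$-designs}
A \emph{$t$-design} on $m$ points is a non-empty family of $k$-subsets, called blocks, such that all $t$-subsets lie in equally many blocks. It is \emph{quasi-symmetric} if distinct blocks have exactly two intersection sizes. We need the classification of tight $4$-designs, due to Ito, Enomoto, Noda and Bremner.

\begin{Thm}\label{thm:tight4}\cite{bremner,ein,ito}
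A $4$-design on $m$ points with $\binom m2$ blocks of size $k$, where $4\leq k\leq m/2$, is the Steiner system $S(4,7,23)$.
\end{Thm}

This Steiner system has $253$ blocks, each point lies in $77$ of them, and distinct blocks meet in $1$ or $3$ points.

\subsection{Quadratic forms and Equiangular systems}
Let $V$ be a real vector space of dimension $m$ with a non-degenerate symmetric bilinear form $(\cdot,\cdot)$. We call $V$ \emph{Lorentzian} if its signature is $(m-1,1)$. The \emph{norm} of $v$ is $q(v)=(v,v)$, and a non-zero vector of norm $0$ is \emph{null}. We identify $u\in V$ with the linear function $(u,\cdot)$.

Let $\cS$ be the space of quadratic forms on $V$. It is spanned by the products $uv$ of linear functions. For $Q\in\cS$ we write $Q(u,v)$ for the symmetric bilinear form with $Q(v,v)=Q(v)$. There is a non-degenerate symmetric pairing on $\cS$ given by $\langle Q,uv\rangle=Q(u,v)$. If forms are regarded as self-adjoint operators, this pairing is the trace of the product. We put $\tr Q=\langle q,Q\rangle$, so that $\tr(uv)=(u,v)$ and $\tr q=m$.

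An \emph{equiangular system} is a finite set $\Omega\subseteq V$ with $(x,x)=\rho>1$ and $(x,x')=\pm 1$ for distinct $x,x'\in\Omega$. Throughout, we write
$$n=|\Omega|,\qquad c=\rho^2-1.$$
A \emph{sign vector} of $\Omega$ is a vector $\ell\in V$ with $(\ell,x)=\pm1$ for all $x\in\Omega$. We let $J$ and $\one$ denote the all-ones matrix and vector.

\begin{Lem}\label{lem:gerzon}
Let $\Omega$ be an equiangular system with $n\geq2$, spanning a subspace $V'$ of dimension $m'$. Then every real function on $\Omega$ is the restriction of a quadratic form on $V'$, and so $n\leq m'(m'+1)/2$. If equality holds, then $V'$ is positive definite, and no $\nu\in V$ satisfies $(\nu,x)=1$ for all $x\in\Omega$.
\end{Lem}

\begin{proof}
The matrix with entries $(x,x')^2$ is $cI+J$, which is positive definite. This gives the first statement. In the case of equality, the forms $x^2$ are a basis for the quadratic forms on $V'$. Hence $V'$ is non-degenerate, and the pairing on its quadratic forms is positive definite. As $\langle uv,uv\rangle=(u,u)(v,v)/2$ for orthogonal $u,v$, and $\rho>0$, the space $V'$ is positive definite. Finally, given such a $\nu$, the form $q-\rho\nu^2$ would vanish on $\Omega$ and hence on $V'$. But its bilinear form takes the value $\pm1-\rho\neq0$ on two distinct vectors of $\Omega$.
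\end{proof}

\subsection{Two-distance sets}\label{sec:lift}
We use the following result of Delsarte, Goethals and Seidel.

\begin{Thm}\label{thm:dgs}\cite{dgs}
A two-distance set in $\Sph^{d-1}$ has at most $d(d+3)/2$ points, and it has exactly this many if and only if it is a tight spherical $4$-design.
\end{Thm}

Let $X$ be a two-distance set in $\R^d$, scaled so that its squared distances are $\rho-1$ and $\rho+1$ for some $\rho>1$. Give $V=\R^d\oplus\R^2$ the Lorentzian form
$$((x,s,t),(x',s',t'))=2\,x\cdot x'+st'+ts',$$
and put $\hat x=(x,1,\rho/2-|x|^2)$ and $\nu=(0,0,1)$. Then
$$(\hat x,\hat x')=\rho-|x-x'|^2,\qquad (\nu,\hat x)=1,\qquad (\nu,\nu)=0.$$
So $\hat X=\{\hat x\,|\,x\in X\}$ is an equiangular system with a null sign vector. It spans $V$ unless $X$ lies on a sphere or in a hyperplane. In a hyperplane, \eqref{eq:blokhuis} gives $|X|\leq d(d+1)/2$. Hence $\hat X$ spans $V$ whenever $|X|\geq d(d+3)/2$ and $X$ does not lie on a sphere.

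\section{Examples}\label{sec:examples}

The configurations in this section are known; see \cite{blokhuisthesis,lisonek}.

\begin{Ex}\label{ex:pairs}
Give $\R^m$ the form
$$(u,v)=2\sum_i u_iv_i-\frac14\Big(\sum_i u_i\Big)\Big(\sum_i v_i\Big),$$
which is Lorentzian if $m\geq 9$ and positive semidefinite otherwise. Let $\Omega_m$ consist of the $\binom m2$ vectors $e_i+e_j$ with $i<j$, where $e_1,\ldots,e_m$ is the standard basis. The vectors indexed by pairs $B,B'$ have inner product $2|B\cap B'|-1$, so $\Omega_m$ is an equiangular system with $\rho=3$.
\end{Ex}

\begin{Lem}\label{lem:signs}
Let $m\geq 9$. Up to sign, the sign vectors of $\Omega_m$ are the linear functions $\ell_0(v)=\frac12\sum_j v_j$ and $\ell_i(v)=2v_i-\ell_0(v)$ for $1\leq i\leq m$. Their norms are
$$(\ell_0,\ell_0)=-\frac{m}{m-8},\qquad (\ell_i,\ell_i)=\frac{m-10}{m-8}.$$
\end{Lem}

\begin{proof}
The function $\sum f_iv_i$ is a sign vector when $f_i+f_j=\pm1$ for all $i\neq j$. Then any two unequal coefficients differ by $2$, and a repeated coefficient is $\pm1/2$. This gives the list. The matrix $2I-J/4$ of the form has inverse $\frac12(I-J/(m-8))$, which gives the norms.
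\end{proof}

\begin{Ex}\label{ex:lisonek}
Lison\v{e}k's set consists of the $36$ points $e_i+e_j$ and the $9$ points $\frac13\one-e_i$ in Euclidean space $\R^9$. These lie in the hyperplane of points with coordinate sum $2$, and their squared distances are $2$ and $4$.
\end{Ex}

\begin{Ex}\label{ex:36}
Let $\ell$ be a sign vector of $\Omega_m$ of negative norm. Change signs in $\Omega_m$ so that $(\ell,x)=1$ for all $x$, and project onto the Euclidean space $\ell^\perp$. The result is a spherical two-distance set of $\binom m2$ points in dimension $m-1$. For $\ell=\ell_0$ we obtain the edge midpoints of a regular simplex. For $m=9$ we may also take $\ell=\ell_1$. After scaling, this gives $36$ points in $\Sph^7$ with inner products $1/2$ and $0$, and this is the further set referred to in Theorem \ref{thm:main4}.
\end{Ex}

\section{A Quartic Form and Sums of Fourth Powers}\label{sec:quartic}

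In this section and the next, $V$ is a Lorentzian space of dimension $m\geq4$, and $\Omega$ is an equiangular system spanning $V$.

\subsection{The quartic form}
Let $W$ be the space of quadratic forms that are constant on $\Omega$, and let $\varepsilon(Q)$ be the constant value of $Q\in W$. By Lemma \ref{lem:gerzon},
\begin{equation}\label{eq:eta}
\dim W=m+\eta,\qquad\text{where}\quad \eta=\binom m2+1-n.
\end{equation}
Put
$$T=\sum_{x\in\Omega}x^2,\qquad Z=\frac1cT-\frac\rho2q,\qquad E=m+2-\rho^2.$$
The form $T$ is positive definite, and $T,q\in W$ with $\varepsilon(T)=c+n$ and $\varepsilon(q)=\rho$. Define a symmetric $4$-linear form on $V$ by
\begin{equation}\label{eq:F}
\begin{split}
F(u,v,w,z)={}&\frac1c\sum_{x\in\Omega}(x,u)(x,v)(x,w)(x,z)\\
&-\frac12\big[(u,v)(w,z)+(u,w)(v,z)+(u,z)(v,w)\big].
\end{split}
\end{equation}
Let $\Phi$ be the self-adjoint operator on $\cS$ with $\Phi(uv)=F(u,v,\cdot,\cdot)$. Explicitly,
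$$\Phi(Q)=\frac1c\sum_{x\in\Omega}Q(x)x^2-Q-\frac{\tr Q}2\,q.$$

\begin{Lem}\label{lem:Phi}
We have $\Phi(\cS)\subseteq W$, and for $Q\in W$,
\begin{equation}\label{eq:PhiW}
\Phi(Q)=\varepsilon(Q)Z-Q+\frac{\rho\,\varepsilon(Q)-\tr Q}{2}\,q.
\end{equation}
In particular,
\begin{equation}\label{eq:PhiTq}
\Phi(T)=nZ,\qquad \Phi(q)=\rho Z-\frac E2q.
\end{equation}
\end{Lem}

\begin{proof}
For $x'\in\Omega$ we have $\sum_xQ(x)(x,x')^2=cQ(x')+\sum_xQ(x)$. So the value of $\Phi(Q)$ at $x'$ is $c^{-1}\sum_xQ(x)-\rho\tr Q/2$, which does not depend on $x'$. The formulae follow by substitution, using $\tr T=n\rho$.
\end{proof}

The next lemma is where the Lorentzian signature first matters. Its analogue fails for Euclidean lines attaining Gerzon's bound, since $F=0$ for those.

\begin{Lem}\label{lem:hessian}
There exists $e\in V$ such that $F(e,e,\cdot,\cdot)$ is non-degenerate and is positive definite on a hyperplane.
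\end{Lem}

\begin{proof}
If $(e,e)<0$ and $0\neq v\in e^\perp$, then $F(e,e,v,v)\geq-\frac12(e,e)(v,v)>0$. Thus $F(e,e,\cdot,\cdot)$ is positive definite on $e^\perp$ for every $e$ of negative norm.

As $\Omega$ spans $V$, the function $\sum_x(x,e)^4$ has a minimum on the set $(e,e)=-1$. At a minimum point $e$ we have $F(e,e,e,v)=0$ for all $v\in e^\perp$. So we are done if $F(e,e,e,e)\neq0$. Otherwise, fix a non-zero $v\in e^\perp$. For small $t\neq0$, the vector $e'=e+tv$ has negative norm and
$$F(e',e',e-tv,e-tv)=-2t^2F(e,e,v,v)+O(t^3)<0.$$
Hence $F(e',e',\cdot,\cdot)$ has signature $(m-1,1)$.
\end{proof}

\subsection{The decomposition theorem}
For $\ell\in V$ we write $\ell^4$ for the $4$-linear form $(\ell,u)(\ell,v)(\ell,w)(\ell,z)$.

\begin{Thm}\label{thm:decomp}
Let $H$ be a symmetric $4$-linear form on $V$, and let $U\subseteq\cS$ be the span of the forms $H(u,v,\cdot,\cdot)$. Suppose that $U\subseteq W$, that $\dim U\leq m+1$, and that $H(e,e,\cdot,\cdot)$ is non-degenerate for some $e\in V$. Then
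$$H=\sum_i\lambda_i\ell_i^4,$$
where the $\lambda_i$ are non-zero real numbers and the $\ell_i$ are sign vectors of $\Omega$ whose squares form a basis of $U$.
\end{Thm}

\begin{proof}
We first construct a finite-dimensional commutative associative real algebra $A$ with identity, a linear map $\iota:V\to A$, and a linear functional $\theta$ on $A$, such that
\begin{itemize}
\item[a)] $H(u,v,w,z)=\theta(\iota u\cdot\iota v\cdot\iota w\cdot\iota z)$;
\item[b)] the products $\iota u\cdot\iota v$ span $A$;
\item[c)] the bilinear form $\theta(ab)$ on $A$ is non-degenerate.
\end{itemize}
We then show that $A$ is a product of copies of $\R$.

\emph{Step 1: a product on $V$.} Let $h=H(e,e,\cdot,\cdot)$, and define $u\circ v=L_uv$ by
$$h(u\circ v,w)=H(e,u,v,w).$$
This product is commutative with identity $e$, and each $L_u$ is self-adjoint for $h$. The map $Q\mapsto Q(e,\cdot)$ sends $H(e,v,\cdot,\cdot)$ to $h(v,\cdot)$, so it maps $U$ onto the dual of $V$. Its kernel $U_0$ therefore has dimension at most $1$.

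The difference $H(u,v,w,z)-h(u\circ v,w\circ z)$ lies in $U_0$ as a function of $(w,z)$, and it is unchanged when $(u,v)$ and $(w,z)$ are interchanged. Hence
\begin{equation}\label{eq:split}
H(u,v,w,z)=h(u\circ v,w\circ z)+\sigma R(u,v)R(w,z)
\end{equation}
for some $\sigma=\pm1$ and $R\in U_0$, possibly zero. Write $R(u,v)=h(Nu,v)$, so that $N$ is self-adjoint for $h$ and $Ne=0$. The symmetry $H(u,w,v,z)=H(v,w,u,z)$ gives
\begin{equation}\label{eq:gauss}
[L_u,L_v]w=\sigma\big(h(Nu,w)Nv-h(Nv,w)Nu\big).
\end{equation}

If $N$ has rank at most $1$, then the right side of \eqref{eq:gauss} vanishes, so $\circ$ is associative. When $N=0$ we take $A=(V,\circ)$, $\iota u=u$ and $\theta=h(e,\cdot)$. When $N$ has rank $1$, we have $R=\pm f^2$ for a non-zero linear function $f$ with $f(e)=0$, and we take
$$A=(V,\circ)\times\R,\qquad \iota u=(u,f(u)),\qquad \theta(u,t)=h(e,u)+\sigma t.$$
In both cases a)--c) hold. In Steps 2 and 3 we assume that $N$ has rank $r\geq2$.

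\emph{Step 2: a consequence of the Jacobi identity.} Put $C(u,v)=L_uNv-L_vNu$. We claim that there is a linear function $\varphi$ on $V$ with
\begin{equation}\label{eq:codazzi}
C(u,v)=\varphi(u)Nv-\varphi(v)Nu.
\end{equation}
By \eqref{eq:gauss},
$$h\big([L_w,[L_u,L_v]]z,z\big)=2\sigma\big(h(Nu,z)h(L_wNv,z)-h(Nv,z)h(L_wNu,z)\big).$$
Sum this cyclically over $u,v,w$. The Jacobi identity gives
\begin{equation}\label{eq:jacobi}
Nu\cdot C(v,w)+Nv\cdot C(w,u)+Nw\cdot C(u,v)=0
\end{equation}
in the symmetric algebra of $V$, which is a polynomial ring.

Choose a basis $v_1,\ldots,v_m$ of $V$ such that the vectors $n_i=Nv_i$ are independent for $i\leq r$ and zero for $i>r$. If $k,l>r$, then \eqref{eq:jacobi} gives $C(v_k,v_l)=0$. If $i,j\leq r<k$, it gives $n_j\cdot C(v_k,v_i)=n_i\cdot C(v_k,v_j)$. As $r\geq 2$, it follows that $C(v_k,v_i)=\varphi_kn_i$ for a scalar $\varphi_k$ independent of $i$. We set $\varphi(v_k)=\varphi_k$ for $k>r$. It remains to treat pairs $i,j\leq r$.

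Suppose $r\geq3$, and let $i,j,k\leq r$ be distinct. Reducing \eqref{eq:jacobi} modulo $n_i$ and $n_j$ shows that $C(v_i,v_j)=a_{ij}n_j-a_{ji}n_i$ for some scalars $a_{ij}$. The coefficient of $n_jn_k$ in \eqref{eq:jacobi} is then $a_{ij}-a_{ik}$. So $a_{ij}$ depends only on $i$, and we call it $\varphi(v_i)$.

Suppose $r=2$. For $z\in\ker N$ we have shown that $L_zNu=C(z,u)=\varphi(z)Nu$ for all $u$. Hence
$$h(C(u,v),z)=h(L_zNv,u)-h(L_zNu,v)=\varphi(z)\big(R(v,u)-R(u,v)\big)=0.$$
Thus $C(v_1,v_2)$ lies in the image of $N$, and we may define $\varphi(v_1)$ and $\varphi(v_2)$ by \eqref{eq:codazzi}. This proves the claim.

\emph{Step 3: commuting operators.} On $V\oplus\R$ define
$$\tilde L_u(w,t)=\big(L_uw+\sigma tNu,\ R(u,w)+\varphi(u)t\big).$$
These operators commute by \eqref{eq:gauss} and \eqref{eq:codazzi}. They are self-adjoint for the non-degenerate form $\tilde h((w,t),(w',t'))=h(w,w')+\sigma tt'$. Let $\tilde e=(e,0)$. The vectors
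$$\tilde L_u\tilde L_v\tilde e=(u\circ v,R(u,v))$$
span $V\oplus\R$, since $R\neq0$ and $u=e$ gives $(v,0)$. Let $A$ be the algebra generated by the identity and the $\tilde L_u$. As $A$ is commutative with cyclic vector $\tilde e$, the map $a\mapsto a\tilde e$ is a bijection from $A$ to $V\oplus\R$. With $\iota u=\tilde L_u$ and $\theta(a)=\tilde h(a\tilde e,\tilde e)$, properties b) and c) follow, and a) is \eqref{eq:split}.

\emph{Step 4: the algebra splits over $\R$.} For a linear functional $\psi$ on $A$, let $Q_\psi(v)=\psi((\iota v)^2)$. By a)--c), the map $\psi\mapsto Q_\psi$ is an isomorphism from the dual of $A$ onto $U$. In particular, each $Q_\psi$ is constant on $\Omega$. The same holds after extending scalars to $\mathbf{C}$.

Let $\chi:A\to\mathbf{C}$ be an algebra homomorphism and put $f=\chi\circ\iota$. Then $Q_\chi=f^2$ is non-zero and constant on $\Omega$. Since $\Omega$ spans $V$, it follows that $f$ is a non-zero complex multiple of a real sign vector. So $Q_\chi$ and $Q_{\bar\chi}$ are proportional, and hence $\chi=\bar\chi$. Thus every residue field of $A$ is $\R$.

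Suppose that $A$ has a non-zero nilpotent element. Then some maximal ideal $\mathfrak m=\ker\chi$ satisfies $\mathfrak m\neq\mathfrak m^2$. Let $\psi$ be a non-zero functional vanishing on $1$ and on $\mathfrak m^2$. Then $Q_\psi=2f\cdot(\psi\circ\iota)$. Both $Q_\psi$ and $f^2$ are constant on $\Omega$, and $f$ has no zero there. So $\psi\circ\iota$ is a multiple of $f$ on $\Omega$, and hence on $V$. Therefore $\psi$ is a multiple of $\chi$, contradicting $\psi(1)=0$.

We conclude that $A$ is a product of copies of $\R$. Its characters $\chi_i$ form a basis of its dual, and $\theta=\sum\theta_i\chi_i$ with all $\theta_i\neq0$ by c). Rescaling the functions $\chi_i\circ\iota$ to be sign vectors, we obtain the theorem from a).
\end{proof}

\section{Inner Products of the Sign Vectors}\label{sec:gram}

In this section we assume that the form \eqref{eq:F} has an expression
\begin{equation}\label{eq:decomp}
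F=\sum_{i\in I}\lambda_i\ell_i^4,
\end{equation}
where the $\lambda_i$ are non-zero and the $\ell_i$ are sign vectors with linearly independent squares. Then $\Phi(Q)=\sum_i\lambda_iQ(\ell_i)\ell_i^2$. We write $g_{ij}=(\ell_i,\ell_j)$.

\begin{Lem}\label{lem:basis}
The squares $\ell_i^2$ form a basis of $W$. In particular $|I|=m+\eta$.
\end{Lem}

\begin{proof}
Let $W'\subseteq W$ be their span, so that $\Phi(\cS)\subseteq W'$. Since $T(\ell_i)=n$, the first equation of \eqref{eq:PhiTq} gives
\begin{equation}\label{eq:Z}
Z=\sum_i\lambda_i\ell_i^2.
\end{equation}
If $q\in W'$, then \eqref{eq:PhiW} shows that $W=W'$.

Suppose that $q\notin W'$. Then \eqref{eq:PhiW} with $Q=\ell_j^2$ forces $g_{jj}=\rho$ and $\Phi(\ell_j^2)=Z-\ell_j^2$. Comparing coefficients of $\ell_j^2$ gives $\lambda_j\rho^2=\lambda_j-1$. So every $\lambda_j$ is negative, contradicting Lemma \ref{lem:hessian}.
\end{proof}

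We may therefore write
$$q=\sum_{i\in I}w_i\ell_i^2,\qquad y_i=\frac{w_i}{2\lambda_i}.$$
As $q$ is non-degenerate, the $\ell_i$ span $V$, and $v=\sum_iw_i(\ell_i,v)\ell_i$ for all $v\in V$.

\begin{Lem}\label{lem:gram}
For all $i,j\in I$,
\begin{equation}\label{eq:gram}
g_{ii}=\rho-Ey_i,\qquad g_{ij}^2=1+Ey_iy_j-\frac{\delta_{ij}}{\lambda_i}.
\end{equation}
Moreover,
\begin{itemize}
\item[i)] the vector $y=(y_i)$ is not a multiple of $\one$;
\item[ii)] if $y_i=y_j$, then $\lambda_i=\lambda_j$ and $w_i=w_j$;
\item[iii)] if $w_i=0$, then $\Omega\cup\{\ell_i\}$ is an equiangular system of size $n+1$, and each $\ell_j$ with $j\neq i$ is a sign vector of it.
\end{itemize}
\end{Lem}

\begin{proof}
By \eqref{eq:Z}, the coefficient of $\ell_i^2$ in the second equation of \eqref{eq:PhiTq} gives the formula for $g_{ii}$. Then \eqref{eq:PhiW} reads $\Phi(\ell_j^2)=Z-\ell_j^2+Ey_jq/2$, and the coefficient of $\ell_i^2$ gives the formula for $g_{ij}^2$. If $y$ were constant, then $Z$ and $T$ would be multiples of $q$. This is impossible, as $T$ is definite and $q$ is not. Statements ii) and iii) are immediate from \eqref{eq:gram}.
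\end{proof}

We write $G^{(2)}$ for the entrywise square of a matrix $G$.

\begin{Lem}\label{lem:gale}
Suppose that no $w_i$ is zero, and define $G_{ij}=\delta_{ij}/w_i-g_{ij}$. Then
\begin{itemize}
\item[i)] $G$ has rank $\eta$, and its column space is $\Lambda=\{p\in\R^I\,|\,\sum_iw_ip_i\ell_i=0\}$;
\item[ii)] every non-zero vector in $\Lambda$ has at least four non-zero entries;
\item[iii)] the matrix $\Delta=G^{(2)}-J-Eyy^{\top}$ is diagonal.
\end{itemize}
\end{Lem}

\begin{proof}
The columns of $G$ lie in $\Lambda$ because $\ell_j=\sum_iw_ig_{ij}\ell_i$. Conversely, $p_i=\sum_jG_{ij}w_jp_j$ for $p\in\Lambda$. As $\dim\Lambda=|I|-m=\eta$, this proves i).

No two of the $\ell_i$ are proportional, since their squares are independent. Suppose $\ell_k=a\ell_i+b\ell_j$ with $i,j,k$ distinct and $ab\neq0$. Squaring shows that $\ell_i\ell_j$ is constant on $\Omega$, so $\ell_i=\pm\ell_j$, a contradiction. This proves ii), and iii) follows from \eqref{eq:gram}.
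\end{proof}

The column space of a diagonal matrix is spanned by coordinate vectors. In particular, the column space of $\Delta$ contains $\one$ only if $\Delta$ is invertible.

\section{Proof of Theorem \ref{thm:main}}\label{sec:pf1}

The inequality in the next statement is that of Blokhuis \cite{blokhuisthesis}. We include its short derivation for completeness.

\begin{Prop}\label{prop:spanning}
Let $\Omega$ be an equiangular system spanning a Lorentzian space $V$ of dimension $m\geq4$. Then $n\leq\binom m2$. If equality holds, then $m\geq9$, and $\Omega$ is isometric to $\Omega_m$ after changing the signs of some of its vectors.
\end{Prop}

\begin{proof}
Suppose that $n\geq\binom m2$, so that $\eta\leq1$. By \eqref{eq:eta} and Lemmas \ref{lem:Phi} and \ref{lem:hessian}, Theorem \ref{thm:decomp} applies to $F$. So the results of Section \ref{sec:gram} are available.

If $\eta\leq0$, then the non-degeneracy of $q$ forces $\eta=0$ and $w_i\neq0$ for all $i$. Hence $G=0$ and $\Delta=-J-Eyy^\top$. This matrix has rank at most $2$, and its column space contains $\one$ by Lemma \ref{lem:gram}-i). This is a contradiction, and the inequality follows.

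Now let $\eta=1$. By the inequality and Lemma \ref{lem:gram}-iii), no $w_i$ is zero. Write $G=\pm pp^\top$ and $u_i=p_i^2$, so that
$$\Delta=uu^\top-\one\one^\top-Eyy^\top.$$
This has rank at most $3$, so its column space does not contain $\one$. Hence $u\in\spn(\one,y)$. If $\Delta=0$, then $J+Eyy^\top$ has rank $1$, so $E=0$ and $u$ is constant. Then $1/w_i=g_{ii}+G_{ii}$ is constant, contradicting the fact that $q$ is indefinite.

So $\Delta\neq0$, and $\spn(\one,y)$ contains a coordinate vector. Label $I=\{0,1,\ldots,m\}$ so that this vector has index $0$. Then $u_i$ and $y_i$ are constant for $1\leq i\leq m$. By Lemma \ref{lem:gram}-ii) so are $\lambda_i$ and $w_i$, say $w_i=w$. By Lemma \ref{lem:gale}-ii), the common value of $u_i$ is not zero. Replacing some $\ell_i$ by $-\ell_i$, we may assume that $p_1=\cdots=p_m$. It follows that
$$\ell_1+\cdots+\ell_m=b\,\ell_0$$
for some $b\in\R$, and that the numbers $\lambda_i$ and $g_{ij}$ are invariant under all permutations of the indices $1,\ldots,m$.

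Change signs in $\Omega$ so that $(\ell_0,x)=1$ for all $x$, and let
$$B(x)=\{i\,|\,1\leq i\leq m,\ (\ell_i,x)=1\}.$$
These sets all have size $k=(m+b)/2$. Negating $\ell_1,\ldots,\ell_m$ if necessary, we may assume that $k\leq m/2$. From $q=\sum w_i\ell_i^2$ we obtain
\begin{equation}\label{eq:blocks}
(x,x')=\rho-4w\big(k-|B(x)\cap B(x')|\big).
\end{equation}
So the $\binom m2$ blocks $B(x)$ are distinct and have at most two intersection sizes. In particular $k\geq2$.

Let $i_1,\ldots,i_4\in\{1,\ldots,m\}$, not necessarily distinct, and evaluate \eqref{eq:F} at the four vectors $(\ell_0+\ell_{i_j})/2$. The sum over $\Omega$ counts the blocks containing $i_1,\ldots,i_4$. By \eqref{eq:decomp}, all other terms depend only on the numbers $\lambda_i$ and $g_{ij}$. Hence the blocks form a $t$-design for $t=\min(k,4)$.

If $k=3$, then $m\geq6$ and there are $\binom m3>\binom m2$ blocks, a contradiction. If $k\geq4$, then the design is $S(4,7,23)$ by Theorem \ref{thm:tight4}. In this case \eqref{eq:blocks} and $\rho>1$ give $(x,x')=|B(x)\cap B(x')|-2$. The matrix of intersection sizes is positive semidefinite and has eigenvalue $7\cdot77>2\cdot253$ on $\one$. So the Gram matrix of $\Omega$ is positive semidefinite, which is again a contradiction.

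Therefore $k=2$, every pair is a block, and \eqref{eq:blocks} gives $(x,x')=2|B(x)\cap B(x')|-1$. This is the Gram matrix of $\Omega_m$, which has a negative eigenvalue only if $m\geq9$. Spanning sets of non-degenerate spaces with the same Gram matrix are isometric, so the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If the lines do not span $\R^{d,1}$, then i) holds by Lemma \ref{lem:gerzon}. Otherwise ii) holds by Proposition \ref{prop:spanning} with $m=d+1$.
\end{proof}

\section{Proofs of Theorem \ref{thm:main2} and Theorem \ref{thm:main4}}\label{sec:pf2}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
The case $d=1$ is clear, so let $d\geq2$ and $m=d+2$. By Theorem \ref{thm:dgs}, $X$ does not lie on a sphere. Hence the system $\hat X$ of Section \ref{sec:lift} consists of $\binom m2$ vectors spanning a Lorentzian space of dimension $m$. By Proposition \ref{prop:spanning}, it is $\Omega_m$ up to signs, with $m\geq9$.

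The vector $\nu$ is a null sign vector. By Lemma \ref{lem:signs}, $m=10$ and $\nu=\pm\ell_i$ for some $i\geq1$. These choices of $\nu$ are equivalent under $-I$ and permutations of the coordinates. The condition $(\nu,\hat x)=1$ determines the signs of the vectors $\hat x$, and their inner products determine the distances in $X$. So $d=8$ and $X$ is unique up to similarity. It is therefore similar to the set in Example \ref{ex:lisonek}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main4}]
For i), regard $X$ as a set of vectors of norm $-1$ in $\R^{d,1}$, with inner products $-\alpha$ and $-\beta$, where $1<\alpha<\beta$. Put $s=2/(\beta-\alpha)$ and $\rho=1+s(\alpha-1)$. The vectors
$$\hat x=(\sqrt s\,x,\sqrt{\rho+s})\in\R^{d,1}\oplus\R$$
form an equiangular system in a Lorentzian space of dimension $m=d+2$. The vector $\nu=(0,1/\sqrt{\rho+s})$ satisfies $(\nu,\hat x)=1$ and $0<(\nu,\nu)<1/\rho$. Suppose that $|X|\geq\binom m2$. Then the system spans the space by Lemma \ref{lem:gerzon}. By Proposition \ref{prop:spanning} it is $\Omega_m$ up to signs, and $\rho=3$. But by Lemma \ref{lem:signs}, no sign vector of $\Omega_m$ has norm strictly between $0$ and $1/3$.

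For ii), let the inner products be $\alpha>\beta$, and put $s=2/(\alpha-\beta)$. The vectors
$$\hat x=\big(\sqrt s\,x,\sqrt{s(\alpha+\beta)/2}\big)\in\R^{d,1}$$
form an equiangular system with $\rho=1+s(1-\alpha)$. A suitable vector $\nu$ of negative norm on the last axis satisfies $(\nu,\hat x)=1$ for all $x$. As before, the system spans $\R^{d,1}$, so $d\geq8$ and it is $\Omega_{d+1}$ up to signs. By Lemma \ref{lem:signs}, either $\nu=\pm\ell_0$, or $d=8$ and $\nu=\pm\ell_i$ with $i\geq1$. Projection onto $\nu^\perp$ gives the two sets of Example \ref{ex:36}.
\end{proof}

\section{Proof of Theorem \ref{thm:main3}}\label{sec:pf3}

If $X$ lies on a sphere, then Theorem \ref{thm:dgs} applies. So we assume that it does not, and we let $\Omega=\hat X$ and $m=d+2\geq4$. Then $\Omega$ spans $V$, we have $\eta=2$, and the null vector $\nu$ satisfies $(\nu,x)=1$ for all $x\in\Omega$. We must show that $m=10$.

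Since $\dim W=m+2$, Theorem \ref{thm:decomp} cannot be applied to $F$ directly. We first subtract a multiple of $\nu^4$.

\begin{Lem}\label{lem:null}
The form $F(\nu,\nu,\cdot,\cdot)=T/c-\nu^2$ is non-degenerate.
\end{Lem}

\begin{proof}
It is positive definite on $\nu^\perp$. If it is degenerate, then its radical contains a vector $v$ with $(\nu,v)=1$, and so $\sum_x(v,x)x=c\nu$. Taking inner products with $\nu$ and $v$ gives $\sum_x(v,x)=0$ and $\sum_x(v,x)^2=c$. Let $Q=\sum_x(v,x)x^2$. As the forms $x^2$ have Gram matrix $cI+J$, we find that $\langle Q,Q\rangle=c^2$.

Now regard $Q$ as a self-adjoint operator. Then $Q\nu=c\nu$. So $Q$ preserves $\nu^\perp$, acts as $c$ on both $\R\nu$ and $V/\nu^\perp$, and induces a self-adjoint operator on the Euclidean space $\nu^\perp/\R\nu$. Hence the trace of $Q^2$ is at least $2c^2$, a contradiction.
\end{proof}

\begin{Lem}\label{lem:nudecomp}
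We have $E\neq0$, and $F$ has an expression \eqref{eq:decomp} with an index $0\in I$ such that $\ell_0=\nu$ and $\lambda_0=E/(m+2)$.
\end{Lem}

\begin{proof}
Let $Q=(m+2)T/n-E\nu^2-\rho q$. By Lemma \ref{lem:Phi},
$$\Phi(Q)=E\nu^2,\qquad \langle Q,\nu^2\rangle=m+2.$$
Put $\lambda_0=E/(m+2)$ and $H=F-\lambda_0\nu^4$. The self-adjoint operator $uv\mapsto H(u,v,\cdot,\cdot)$ on $\cS$ kills $Q$. So its image $U$ lies in $W\cap Q^\perp$, which has dimension $m+1$ and does not contain $\nu^2$. Also $H(\nu,\nu,\cdot,\cdot)=F(\nu,\nu,\cdot,\cdot)$ is non-degenerate by Lemma \ref{lem:null}.

Thus Theorem \ref{thm:decomp} applies to $H$. If $\lambda_0=0$, then Lemma \ref{lem:basis} gives $U=W$, which is false. So $\lambda_0\neq0$, and adding $\lambda_0\nu^4$ gives the required expression.
\end{proof}

We now use the notation of Section \ref{sec:gram}. Suppose that some $w_i$ is zero. Then $i\neq0$, because $g_{00}=0\neq\rho$. By Lemma \ref{lem:gram}-iii), $\Omega\cup\{\ell_i\}$ is an equiangular system of size $\binom m2$ with a null sign vector. Hence $m=10$ by Proposition \ref{prop:spanning} and Lemma \ref{lem:signs}. We may therefore assume that no $w_i$ is zero, so that Lemma \ref{lem:gale} applies.

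\begin{Lem}\label{lem:ordinary}
We have $\Delta_{00}=0$.
\end{Lem}

\begin{proof}
Since $G$ has rank $2$, we can write $G_{ij}=\gamma(p_i,p_j)$, where the vectors $p_i$ span $\R^2$ and $\gamma$ is a non-degenerate symmetric form. By Lemma \ref{lem:gale}-ii), each line through the origin misses $p_i$ for at least four indices $i$.

Let $\Lambda_2\subseteq\R^I$ consist of the vectors $(f(p_i))_{i\in I}$, where $f$ is a quadratic form on $\R^2$. Let $C_1\subseteq\Lambda_2$ be the column space of $G^{(2)}$. Let $C_2=\spn(\one,y)$, which is the column space of $J+Eyy^\top$, and put $C=C_1+C_2$. Let
$$K=\{i\in I\,|\,\Delta_{ii}\neq0\},\qquad O=I\backslash K.$$
The space $C$ contains the coordinate vectors indexed by $K$, so its restriction to $O$ has dimension $t=\dim C-|K|$. Since $|K|\leq5<|I|$ and $\one\in C$, we have $t\geq1$.

The map $v\mapsto G^{(2)}v$ sends $\ker\Delta$ into $C_1\cap C_2$, and its kernel there is $C^\perp$. Hence
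$$1\leq t\leq\dim(C_1\cap C_2)\leq2.$$
In particular $\dim C\leq4$ and $|K|\leq3$. So the vectors $p_i$ with $i\in O$ span $\R^2$.

Suppose that $0\in K$. We show that the numbers $w_i$ with $i\neq0$ all have the same sign.

First let $t=1$, so that every vector in $C$ is constant on $O$. Choose $i,i'\in O$ with $p_i,p_{i'}$ independent. Then $\gamma(p_i,p_j)^2=\gamma(p_{i'},p_j)^2$ for all $j$, so all the $p_j$ lie on two lines. Hence $\Lambda_2$ is spanned by two vectors whose supports are disjoint and both meet $O$. As the vectors in $C_1$ are constant on $O$, we get $\dim C_1\leq1$. Therefore $C=C_2$ and $K=\{0\}$. Now $y$ is constant on $O=I\backslash\{0\}$, and so is $w_i$ by Lemma \ref{lem:gram}-ii).

Next let $t=2$. Then $C=C_1$ has dimension $2+|K|\geq3$, so $C=\Lambda_2$ and $K=\{0\}$. The restriction of $\Lambda_2$ to $O$ has dimension $2$, so the $p_i$ with $i\in O$ lie on two lines. This restriction is thus spanned by two vectors with disjoint supports $O_1$ and $O_2$. It contains $\one$, so $O=O_1\cup O_2$ and every vector in $C$ is constant on each of $O_1$ and $O_2$.

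On $O_1$, therefore, $p_i$ is constant up to sign, and $y_i$ and $w_i=w$ are constant. The line corresponding to $O_2$ misses $p_i$ only for $i\in O_1\cup\{0\}$, so $|O_1|\geq3$. Change the signs of the $\ell_i$ so that $p_i$ is constant on $O_1$. Then $g_{ij}-\delta_{ij}/w$ is constant for $i,j\in O_1$. Whenever $\sum_{i\in O_1}a_i=0$, the vector $\sum_{i\in O_1}a_i\ell_i$ has norm $\sum a_i^2/w$. A Lorentzian space contains no negative definite plane, so $w>0$. The same argument applies to $O_2$.

In both cases the $w_i$ with $i\neq0$ have the same sign. But
$$0=q(\nu)=\sum_{i\neq0}w_i(\ell_i,\nu)^2,$$
so $\nu$ is orthogonal to every $\ell_i$, including $\ell_0=\nu$. This is a contradiction, since the $\ell_i$ span $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main3}]
As $g_{00}=0$, equation \eqref{eq:gram} gives $y_0=\rho/E$. Hence
$$G_{00}=\frac1{w_0}=\frac1{2\lambda_0y_0}=\frac{m+2}{2\rho},\qquad 1+Ey_0^2=\frac{m+2}E.$$
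By Lemma \ref{lem:ordinary}, $G_{00}^2=1+Ey_0^2$. So $(m+2)E=4\rho^2$, that is,
$$\rho^2=\frac{(m+2)^2}{m+6}=m-2+\frac{16}{m+6}.$$
Since $n=\binom m2-1>m$, the Gram matrix of $\Omega$ is singular. Thus $-\rho$ is an eigenvalue of a matrix with entries $0$ and $\pm1$, and $\rho^2$ is an algebraic integer. It follows that $m+6$ divides $16$. Hence $m=10$ and $d=8$.
\end{proof}

\section{Two Problems}

The bound \eqref{eq:blokhuis} is the case $s=2$ of the bound $\binom{d+s}s$ for sets with $s$ distances in $\R^d$ \cite{bbs,blokhuisthesis}. The latter is attained when $d=1$ or $s=1$, and by Lison\v{e}k's set.

\begin{Prob}
Is there a set of $\binom{d+s}s$ points with $s$ distances in $\R^d$, for some $d\geq2$ and $s\geq3$?
\end{Prob}

Our arguments stop at $d(d+3)/2$ points because Theorem \ref{thm:decomp} requires $\dim U\leq m+1$. On the other hand, Section \ref{sec:gram} applies for every value of $\eta$ once a decomposition is known.

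\begin{Prob}
For how large a value of $\eta$, in terms of $m$, must the form $F$ of an equiangular system spanning $\R^{m-1,1}$ have an expression \eqref{eq:decomp}?
\end{Prob}

\end{document}
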